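\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{result}[theorem]{Result}

\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\bS{\mathbb S}
\def\cD{\mathcal D}
\def\Kb{\overline K}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\title{Classification of Dempwolff's rank 2 semifields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dempwolff \cite{De} attaches a rank two presemifield of order $q^{2n}$, $q$ and $n$ odd, to every suitable pair of linear maps of $\F_{q^n}$, and exhibits three families $\cD_A$, $\cD_B$ and $\cD_{AB}$. Lavrauw, Marino, Polverino and Trombetti decided which of these are new. We classify all presemifields arising from the construction, for every odd $q$ and every odd $n$. Up to isotopy and transposition, they are fields, Generalized Dickson semifields, Generalized Twisted Fields, and the members of $\cD_A$ and $\cD_{AB}$. We also determine and count the isotopy classes in the last two families. The main step is a classification of the planar polynomials $xF(x)$, with $F$ linearized, in odd degree.
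\end{abstract}

\section{Introduction}

In \cite{De}, Dempwolff gave the following construction. Let $q$ and $n\geq 3$ be odd, let $K=\F_{q^n}$, and let $\xi$ be a non-square of $\F_q$. For an $\F_q$-linear map $F$ of $K$ put $P_F(x)=xF(x)$. If $F_1,F_2$ are $\F_q$-linear bijections with
\begin{equation}\label{cond}
|P_{F_1}(K^*)|=|P_{F_2}(K^*)|=\frac{q^n-1}{2},\qquad P_{F_1}(K^*)\cap\xi P_{F_2}(K^*)=\emptyset,
\end{equation}
then the matrices
\begin{equation}\label{spread}
\begin{pmatrix}x&y\\ F_1(y)&\xi F_2(x)\end{pmatrix},\qquad x,y\in K,
\end{equation}
form the spread set of a presemifield $\bS(F_1,F_2)$. Define $A_{a,r}$ and $B_{b,r}$ by
$$A_{a,r}(x)=x^{q^r}-ax^{q^{-r}},\qquad B_{b,r}(u-bu^{q^r})=u+bu^{q^r},$$
and let $N$ be the norm from $K$ to $\F_q$. For $\gcd(r,n)=1$, $N(a)\neq0,1$ and $N(b)\neq0,\pm1$, Dempwolff's examples are
$$\cD_A(a,r)=\bS(A_{a,r},A_{a,r}),\qquad \cD_B(b,r)=\bS(B_{b,r},B_{b,r}),$$
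$$\cD_{AB}(b,r)=\bS(A_{b^2,r},B_{b,-r}).$$
We write $\cD_A^t$ for the family of transposes of members of $\cD_A$.

Lavrauw, Marino, Polverino and Trombetti \cite[Theorem 1.1]{LMPT1} proved that the members of $\cD_B$ are isotopic to Generalized Twisted Fields, and that for $n>3$ those of $\cD_A$ and $\cD_{AB}$ are new, also up to Knuth operations and translation duality. Here \emph{new} means not isotopic to a semifield known before \cite{De}. They treated $n=3$ in \cite{LMPT2}, where they also bounded from below the number of isotopy classes in $\cD_A$ for that degree. K\"olsch \cite{Ko} later placed $\cD_A$ inside a larger construction. These results concern the explicit families. In this paper we solve the isotopism problem for an arbitrary pair $(F_1,F_2)$.

\begin{theorem}\label{thm:main}
Let $q$ and $n\geq3$ be odd.
\begin{itemize}
\item[$(i)$] If $(F_1,F_2)$ satisfies \eqref{cond}, then $\bS(F_1,F_2)$ is isotopic to a field, a Generalized Dickson semifield, a Generalized Twisted Field, or a member of $\cD_A$, $\cD_A^t$ or $\cD_{AB}$ with $(q,n)$ replaced by $(q^e,n/e)$ for some divisor $e<n$ of $n$.
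\item[$(ii)$] No two of the families $\cD_A$, $\cD_A^t$, $\cD_{AB}$ share an isotopy class. For $*\in\{A,AB\}$, the presemifields $\cD_*(a,r)$ and $\cD_*(a',r')$ are isotopic if and only if, for some $\tau\in{\rm Aut}(\F_q)$ and with $r,r'$ read modulo $n$,
$$(r',N(a'))=(r,N(a)^\tau)\quad\text{or}\quad (r',N(a'))=(-r,1/N(a)^{\tau}).$$
\end{itemize}
\end{theorem}

Together with \cite{LMPT1} this gives an exact count.

\begin{cor}\label{cor:count}
Let $n>3$, and let $\omega$ be the number of orbits of ${\rm Aut}(\F_q)$ on $\F_q$. Dempwolff's construction yields exactly $\varphi(n)(3\omega-7)/2$ new isotopy classes of order $q^{2n}$ with center of order $q$, where $\varphi$ is Euler's function.
\end{cor}

The polynomial $P_F$ is \emph{planar} if $xF(y)+yF(x)\neq0$ for all $x,y\in K^*$. Since $P_F(x+y)-P_F(x-y)=2(xF(y)+yF(x))$, the first condition in \eqref{cond} says that $P_{F_1}$ and $P_{F_2}$ are planar. Planar polynomials of this shape were studied by Dempwolff and M\"uller \cite{DM} and by Kyureghyan and \"Ozbudak \cite{KO}. Bartoli and Bonini \cite{BB} treated $n=3$ with coefficients in $\F_q$. We determine all of them.

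\begin{theorem}\label{thm:planar}
Let $q$ and $n$ be odd and let $F$ be an $\F_q$-linear map of $\F_{q^n}$. Then $P_F$ is planar if and only if $F$ is bijective and $F$ or $F^{-1}$ is a non-zero scalar multiple of one of
$$x^{q^r},\qquad A_{a,r},\qquad B_{b,r}.$$
In the last two cases $r\not\equiv0\pmod n$, and the norms onto $\F_{q^{\gcd(r,n)}}$ of $a$ and of $b$ differ from $0,1$ and from $0,\pm1$, respectively.
\end{theorem}

\section{Linear sets and Dickson matrices}

Indices are taken in $\Z_n$, and $T^c$ is the complement of $T\subseteq\Z_n$. We write $M[T,T']$ for the submatrix of $M$ with rows $T$ and columns $T'$, and $M[T]=M[T,T]$. The algebraic closure of $K$ is $\Kb$.

Let $F(x)=\sum_j a_jx^{q^j}$, with \emph{support} $E=\{j:a_j\neq0\}$ and Dickson matrix $D=(a_{j-i}^{q^i})_{i,j}$. Put
$$\rho(T)=\rk D[T,T^c],\qquad \rho^*(T)=\rho(T^c).$$
Passing to the adjoint of $F$ transposes $D$ and interchanges $\rho$ and $\rho^*$. Both functions are invariant under translations. As for any square matrix, they change by at most $1$ when an element is added to $T$, and they are submodular:
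$$\rho(T\cap T')+\rho(T\cup T')\leq\rho(T)+\rho(T').$$
We call $F$ \emph{strictly} $\F_q$-linear if it is linear over no larger subfield of $K$. This means that $E$ generates $\Z_n$, or equivalently that $\rho(T)\geq1$ whenever $\emptyset\neq T\neq\Z_n$.

We identify the linear set of $PG(1,q^n)$ defined by the graph of $F$ with $L_F=\{F(x)/x:x\in K^*\}$. Three known results will be needed.

\begin{result}[\cite{BBBSS,Ba}]\label{res:dir}
If $F$ is strictly $\F_q$-linear, then $|L_F|\geq q^{n-1}+1$.
\end{result}

\begin{result}[{\cite{HL}, \cite[\S4.2]{Mu}}]\label{res:mixed}
Let $M=M_0+M_1$, where $M_0$ has entries in a field and the non-zero entries of $M_1$ are independent indeterminates. Then $\rk M$ is the minimum, over all $P,Q$ with $M_1[P,Q]=0$, of $\rk M[P,Q]$ plus the number of rows outside $P$ and columns outside $Q$.
\end{result}

\begin{result}[Loewy \cite{Lo}]\label{res:loewy}
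Let $M,M'$ be square matrices of order at least $4$ over a field, with equal corresponding principal minors. Suppose that for every partition of the indices into non-empty sets $T,T'$ we have $M[T,T']\neq0$ and, if $|T|,|T'|\geq2$, one of $M[T,T']$, $M[T',T]$ has rank at least $2$. Then $M'$ or its transpose is conjugate to $M$ by a diagonal matrix.
\end{result}

Loewy's theorem has been applied to Dickson matrices by Pepe \cite{Pe}, in the study of equal linear sets. We shall use it for disjoint ones.

Let $Z=\diag(z_0,\dots,z_{n-1})$, with indeterminates $z_i$, and put
$$R=\det(Z-D),\qquad X=(Z-D)^{-1}.$$
For a partition $\Z_n=T\cup T'\cup J$ we have
\begin{equation}\label{link}
\rk X[T,T']=\rk\,(Z-D)[T\cup J,T'\cup J]-|J|=\min_{J_0\subseteq J}\rho(T\cup J_0).
\end{equation}
The first equality is the usual relation between submatrices of a matrix and of its inverse, and holds for every specialization with $R\neq0$. The second follows from Result \ref{res:mixed}. If $F$ is strictly $\F_q$-linear, then \eqref{link} gives
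$$\partial_iR\,\partial_jR-R\,\partial_i\partial_jR=R^2X_{ij}X_{ji}\neq0\qquad(i\neq j).$$
So $z_i$ and $z_j$ cannot lie in different factors of $R$, and $R$ is irreducible over $\Kb$.

Let $\Phi$ be the automorphism of $\Kb[z_0,\dots,z_{n-1}]$ which raises coefficients to the $q$-th power and sends $z_i$ to $z_{i+1}$. Call a polynomial $f$ \emph{invariant} if it has degree at most $1$ in each variable and is fixed by $\Phi$. We regard $f$ as a multilinear form on $PG(1,\Kb)^n$, and factorizations refer to this form. For $\alpha\in K$ put $f(\alpha)=f(\alpha,\alpha^q,\dots,\alpha^{q^{n-1}})$, and let $f(\infty)$ be the coefficient of $z_0\cdots z_{n-1}$. These values lie in $\F_q$.

The polynomial $R$ is invariant, and its set of zeros in $PG(1,q^n)$ is $L_F$. A linear change of coordinates in $K^2$ acts on $R$, up to a scalar, by conjugate fractional linear substitutions in the $z_i$.

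Put $\theta_m=(q^m-1)/(q-1)$. The next proof uses R\'edei's method of lacunary polynomials \cite{Re}.

\begin{lemma}\label{lem:count}
An irreducible invariant polynomial $f$ has at least $\theta_n-2q\theta_{n-2}$ zeros in $PG(1,q^n)$.
\end{lemma}
\begin{proof}
Denote by a tilde the substitution $z_i=t^{q^i}$. It is injective on polynomials of degree at most $2$ in each variable. Since $\deg\tilde f<q^n$, some point is not a zero of $f$. After a change of coordinates we may therefore assume $f(\infty)\neq0$, so that $\deg\tilde f=\theta_n$.

Write $f=z_{n-1}a+b$, with $a,b$ free of $z_{n-1}$. By invariance,
$$\tilde f=t^{q^{n-1}}\tilde a+\tilde b=t\tilde a^q+\tilde b^q,\qquad\text{hence}\qquad \tilde f^q-\tilde f=(t^{q^n}-t)\tilde a^q.$$
Let $g=\gcd(\tilde a,\tilde b)$. The polynomial $\tilde f/g^q$ is coprime to $\tilde a/g$, so it divides $t^{q^n}-t$. Thus $f$ has at least $\theta_n-q\deg g$ zeros.

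Now write $a=z_{n-2}a_1+a_0$ and $b=z_{n-2}b_1+b_0$. The polynomial $w=a_1b-b_1a=a_1b_0-a_0b_1$ is non-zero because $f$ is irreducible. It involves only $z_0,\dots,z_{n-3}$, each with degree at most $2$. As $g$ divides $\tilde w$, we get $\deg g\leq2\theta_{n-2}$.
\end{proof}

\section{Linear set associated with a planar polynomial}

In this section $P_F$ is planar, $F$ is strictly $\F_q$-linear and $n\geq3$ is odd. Planarity means that $L_F\cap L_{-F}=\emptyset$ (cf.\ \cite{KO}). In other words,
$$R=\det(Z-D)\qquad\text{and}\qquad S=\det(Z+D)=-R(-z)$$
have no common zero in $PG(1,q^n)$. In particular $D$ is invertible. All these assumptions are preserved when $D$ is transposed.

\begin{prop}\label{prop:pencil}
There are $c\in\F_q^*$ and a factorization $n=dk$, with $d\geq3$, such that
\begin{equation}\label{fact}
\Pi:=S-cR=\Gamma_0\Gamma_1\cdots\Gamma_{d-1},
\end{equation}
where $\Gamma_a$ is an irreducible multilinear form in the $k$ variables $z_i$, $i\equiv a\pmod d$.
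\end{prop}
\begin{proof}
Every point of $PG(1,q^n)$ is a zero of exactly one of the $q+1$ members of the $\F_q$-pencil spanned by $R$ and $S$. By Result \ref{res:dir}, each of $R,S$ has at least $q^{n-1}+1=\theta_n-q\theta_{n-2}$ zeros. If all members were irreducible, Lemma \ref{lem:count} would give
$$q^n+1\geq(q+1)\theta_n-2q^2\theta_{n-2}=q^n+2q+1.$$
So some member is reducible, and it is neither $R$ nor $S$. Its irreducible factors partition the variables. This partition is preserved by $\Phi$, so it consists of the cosets of a proper subgroup of $\Z_n$.
\end{proof}

Put $I=d\Z_n$, and call the cosets $I_a=a+I$ \emph{blocks}. We record two observations.

First, let $V_T$ be the space of $x\in\Kb^n$ such that both $x$ and $Dx$ are supported on $T$. Then $\dim V_T=|T|-\rho^*(T)$. If $0\neq x\in V_T$ and $z_ix_i=(Dx)_i$ for all $i\in T$, then $R(z)=S(-z)=0$, whatever the coordinates of $z$ outside $T$.

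Second, let $\alpha\in K^*$ be such that $F+\alpha$ is bijective, and let $W$ be the Dickson matrix of $(F-\alpha)\circ(F+\alpha)^{-1}$. In the variables $\zeta_i=(z_i-\alpha^{q^i})/(z_i+\alpha^{q^i})$, with $\zeta=\diag(\zeta_i)$, the forms $R$ and $S$ become non-zero multiples of
\begin{equation}\label{cayley}
\det(\zeta-W)\qquad\text{and}\qquad\det(1-\zeta W).
\end{equation}
The \emph{digraph} of $W$ has an arc $i\to j$ when $W_{ij}\neq0$. The smallest non-empty sets $T$ with $\det W[T]\neq0$ are the vertex sets of its shortest cycles.

\subsection*{Blocks of size greater than one}

Our aim is to exclude this case. In the next three lemmas we assume $k>1$, so that $k\geq3$ and $n\geq9$. The minimality arguments follow Hamidoune's method of atoms \cite{Ha}.

\begin{lemma}\label{lem:balance}
For all $T\subseteq\Z_n$ and all $a,b$, both $\rho(T)$ and $\rho^*(T)$ are at least $|T\cap I_a|-|T\cap I_b|$.
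\end{lemma}
\begin{proof}
Let $H\supseteq I$ be a subgroup of index $e>1$, and suppose $V_H\neq0$. The semilinear map $x\mapsto(x_{i-e}^{q^e})_i$ commutes with $D$ and preserves $V_H$, so by Lang's theorem it fixes some $0\neq x\in V_H$. Then $x_i=x_0^{q^i}$ and $(Dx)_i=(\alpha x_0)^{q^i}$ for $i\in H$, with $x_0,\alpha\in K$.

Hence $R$ and $S$, and so $\Pi$, vanish identically when $z_i=\alpha^{q^i}$ on $H$ and $z_i=-\alpha^{q^i}$ on $H+1$. Each block lies in one coset of $H$, so \eqref{fact} gives $\Pi(\alpha)=0$ or $\Pi(-\alpha)=0$. Since $R(\alpha)=S(-\alpha)=0$, this produces a common zero of $R$ and $S$, a contradiction. Thus $\rho^*(H)=|H|$, and by transposition $\rho(H)=|H|$.

Let $\mu$ be the minimum of $\rho$, equivalently of $\rho^*$, on the non-empty proper unions of blocks. Take a smallest such union $T$ on which $\rho$ or $\rho^*$ equals $\mu$. Then $|T|<n/2$, and by submodularity every translate of $T$ which meets $T$ equals $T$. So $T$ is a coset of a subgroup $H$ as above, and $\mu\geq k$.

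Now let $a\neq b$. The sets minimizing $\rho$ subject to $I_a\subseteq T\subseteq I_b^c$ are closed under intersection. The smallest one is invariant under $I$, so it is a union of blocks, and the minimum is at least $k$. An arbitrary $T$ is brought into this range by adding $k-|T\cap I_a|$ elements and removing $|T\cap I_b|$ elements. This proves the bound for $\rho$, and the same argument applies to $\rho^*$.
\end{proof}

\begin{lemma}\label{lem:tight}
If $2\leq|T|\leq n-2$, then $\rho(T)\geq2$.
\end{lemma}
\begin{proof}
Otherwise, choose $T$ of least size $|T|\geq2$ with $\rho(T)=1$ or $\rho^*(T)=1$. Then $|T|<n/2$. By transposing $D$ we may assume whichever of the two equalities we wish.

\medskip
{\bf Case $|T|\geq3$.}\quad Assume $\rho^*(T)=1$. By submodularity and minimality, distinct translates of $T$ share at most one point. Suppose that every translate meets $T$. Then $T$ has trivial stabilizer, and its translates are the lines of a projective plane. Three non-concurrent lines $T_1,T_2,T_3$ do not cover the plane. Two applications of submodularity show that $\rho^*$ equals $1$ on the two-point set $(T_1\cup T_2)\cap T_3$, contrary to minimality. So some translate $T'$ is disjoint from $T$.

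Fix a block $I_a$ and let $J=T\cap I_a$. Lemma \ref{lem:balance} and $d\geq3$ give $|T\setminus J|\geq2$. For generic $z$, the vectors $x\in V_T$ with $(Dx)_j=z_jx_j$ for all $j\in J$ form a space of dimension at least $|T|-|J|-1$. For $i\in J$, those with $x_i=0$ form the kernel of $(Z-D)[T^c\cup J,T\setminus\{i\}]$. By \eqref{link} and the minimality of $T$, this matrix has rank
$$|J|-1+\min_{J_0\subseteq J\setminus\{i\}}\rho(T^c\cup\{i\}\cup J_0)\geq|J|+1,$$
so its kernel has dimension at most $|T|-|J|-2$. Hence $x$ can be chosen with $x_i\neq0$ for all $i\in J$. It follows that a general $x\in V_T$ has support $T$, and that $x\mapsto((Dx)_j/x_j)_{j\in T\cap I_a}$ is dominant for every $a$. The same holds for $T'$.

Take general $x\in V_T$ and $y\in V_{T'}$. Put $z_i=(Dx)_i/x_i$ on $T$ and $z_i=-(Dy)_i/y_i$ on $T'$, and choose the other coordinates generically. Then $R(z)=S(z)=0$ while no $\Gamma_a$ vanishes, contradicting \eqref{fact}.

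\medskip
{\bf Case $|T|=2$.}\quad Assume $T=\{0,r\}$ and $\rho(T)=1$. By Lemma \ref{lem:balance}, $r\notin I$. The dependence of the rows of $D[T,T^c]$ gives an identity
$$\ell(x,F(x))=\ell'(x,F(x))^{q^r}$$
with linear forms $\ell,\ell'$ on $K^2$. Both are non-zero since $F$ is not scalar.

If $\ell,\ell'$ are independent, then in suitable coordinates the graph of $F$ is $\{(u,u^{q^r})\}$, and $\gcd(r,n)=1$. The polynomial of this graph is $z_0\cdots z_{n-1}-1$. So each of $R$ and $S$ is a sum of two products of linear forms in single variables. For any partition of the variables into two sets, the matrix of coefficients of $\Pi$ then has rank at most $4$. But if the partition splits every block, \eqref{fact} shows that this rank is at least $2^d\geq8$.

If $\ell,\ell'$ are proportional, then $x\mapsto\ell(x,F(x))$ is not surjective, so it is a multiple of $F-\alpha$ with $\alpha\in L_F$. By planarity $\alpha\neq0$ and $F+\alpha$ is bijective, so we may use \eqref{cayley}. For each $i$, the rows $i$ and $i+r$ of $W$ are non-zero and proportional. Therefore the monomials of $S$ have degree at most $n/3$ and those of $R$ have degree at least $2n/3$. In degrees up to $n/3$, the polynomials $\Pi$ and $S$ thus agree.

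In particular $\Pi$ has a constant term, so each of its non-constant monomials of least degree involves a single block. Hence every shortest cycle of the digraph of $W$ lies in a block. Whether $W_{ij}\neq0$ depends only on $j-i$ modulo $\langle r\rangle$, so moving one vertex of a shortest cycle by $r$ gives another shortest cycle. As $r\notin I$, the shortest cycles must be loops. Then $\zeta_0$ and $\zeta_r$ occur in $\Pi$, and by \eqref{fact} so does $\zeta_0\zeta_r$. This contradicts $\det W[\{0,r\}]=0$.
\end{proof}

Put $\Omega=I^c$. A bar will denote restriction to the hypersurface $\Gamma_0=0$ of $\Kb^n$, on which $R$ and $S$ do not vanish identically. This restriction amounts to substituting a rational function for $z_0$, which changes one entry of $Z-D$. By \eqref{link}, for disjoint $T,T'\subseteq\Omega$,
\begin{equation}\label{drop}
\rk\overline X[T,T']\geq\rk X[T,T']-1.
\end{equation}
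Applying $\Phi^d$, we see that the left side does not change when $T$ and $T'$ are translated by $d$.

\begin{lemma}\label{lem:nocut}
The matrix $\overline X[\Omega]$ satisfies the rank conditions of Result \ref{res:loewy}.
\end{lemma}
\begin{proof}
Let $\Omega=T\cup T'$ be a partition into non-empty sets. Put $m=\rk X[T,T']$ and $\bar\rho(T)=\rk\overline X[T,T']$. By \eqref{link} and Lemma \ref{lem:tight}, we have $m\geq1$, and $m\geq2$ if $|T|,|T'|\geq2$.

Suppose $\bar\rho(T)<m$. The minors of order $k+m$ of $(Z-D)[T\cup I,T'\cup I]$ are divisible by $\Gamma_0$. They involve only the $z_i$ with $i\in I$, each with degree at most $1$, so they are constant multiples of $\Gamma_0$. Hence the row space of this matrix is the same at all points with $\Gamma_0\neq0$. Varying $z_i$ shows that it contains the $i$-th unit vector for each $i\in I$. So the columns in $T'$ have rank $m$. Likewise the rows in $T$ have rank $m$. With Lemma \ref{lem:balance} we obtain
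\begin{equation}\label{exc}
\rho(T\cup I)=\rho(T)=m,\qquad k-m\leq|T\cap I_b|\leq m\quad(b\neq0).
\end{equation}
This is impossible for $m=1$. By \eqref{drop}, $\bar\rho(T)\geq1$ in all cases.

Suppose now that $|T|,|T'|\geq2$ and $\bar\rho(T)=\bar\rho(T')=1$. Then $m=2$, and \eqref{exc} forces $k=3$ and $|T\cap I_b|\in\{1,2\}$ for $b\neq0$. The set $T_1=T\cap(T'+d)$ has exactly one element in each block of $\Omega$, and $T\cup(T'+d)\neq\Omega$. Submodularity of $\bar\rho$ gives $\bar\rho(T_1)=1$, so $\rho(T_1\cup I)=2$ by \eqref{drop} and \eqref{exc}. The sets $T_1\cup I$ and $(T_1+d)\cup I$ meet in $I$, and their union misses $d-1\geq2$ elements. By Lemma \ref{lem:tight}, $\rho(I)\leq2+2-2$. This contradicts Lemma \ref{lem:balance}.
\end{proof}

\begin{prop}\label{prop:k1}
In \eqref{fact} we have $k=1$.
\end{prop}
\begin{proof}
Suppose $k\geq3$, and put $D'=-D$ and $X'=(Z-D')^{-1}$. With $\partial_T=\prod_{i\in T}\partial_i$, Jacobi's identity reads
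$$\det X[T]=\partial_TR/R,\qquad\det X'[T]=\partial_TS/S.$$
Since $\Gamma_0$ involves no variable of $\Omega$, it follows from \eqref{fact} that $\overline X[\Omega]$ and $\overline X'[\Omega]$ have the same principal minors. By Result \ref{res:loewy}, after transposing $D'$ if necessary,
$$\overline X'_{lm}=(s_l/s_m)\overline X_{lm}\qquad(l,m\in\Omega)$$
for non-zero rational functions $s_l$ on $\Gamma_0=0$.

We have $\partial_j\overline X_{lm}=-\overline X_{lj}\overline X_{jm}$ for $j\in\Omega$. So the relation $\overline X_{lm}\neq0$ is transitive on $\Omega$, and by Lemma \ref{lem:nocut} it holds for all $l,m\in\Omega$. Adding a diagonal matrix $\delta$ to $Z[\Omega]$ replaces $\overline X[\Omega]$ by $(1+\overline X[\Omega]\delta)^{-1}\overline X[\Omega]$, and similarly for $\overline X'[\Omega]$. This operation commutes with diagonal conjugation. Hence $s_l/s_m$ depends only on the variables of $I_0$.

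\medskip
{\bf Step 1.}\quad \emph{The ratios $s_l/s_m$ with $l,m\in I_2$ are constant.}

Consider the polynomial matrices $C=RX$ and $C'=SX'$. On $\Gamma_0=0$ we have $C'_{lm}=c(s_l/s_m)C_{lm}$. Applying $\Phi$, we find that on $\Gamma_1=0$ the ratio $C'_{lm}/C_{lm}$ depends only on the variables of $I_1$. The variety $\Gamma_0=\Gamma_1=0$ is a product, so $s_l/s_m$ is constant unless $C_{lm}$ vanishes identically on it.

Suppose that $C_{lm}$ and $C_{lm'}$ both vanish there, with $m\neq m'$ in $I_2$. Then $\overline C_{lm}$ and $\overline C_{lm'}$ are divisible by $\Gamma_1$. They have degree at most $1$ in each variable of $I_1$, so their ratio is free of these variables. Differentiating the ratio with respect to $z_j$, $j\in I_1$, shows that the columns $m,m'$ of $\overline X[I_1,I_2]$ are proportional. The same then holds for the columns $m+d,m'+d$, which form a different pair as $k$ is odd. So $\overline X[I_1,I_2]$ has rank at most $k-2$. But $X[I_1,I_2]$ has rank $k$ by \eqref{link} and Lemma \ref{lem:balance}, and this contradicts \eqref{drop}.

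Thus for each $l\in I_2$ there is at most one $m\in I_2$ with $s_l/s_m$ non-constant. Having constant ratio is an equivalence relation and $k\geq3$, so there is only one class. We obtain a constant diagonal matrix $\Lambda$ with
\begin{equation}\label{sim}
\overline X'[I_2]=\Lambda\overline X[I_2]\Lambda^{-1}.
\end{equation}

{\bf Step 2.}\quad \emph{Equation \eqref{sim} holds without the bars.}

Let $\mathbb K=\Kb(z_i:i\notin I_0\cup I_2)$. The vectors $x\in\mathbb K^n$ such that $(Z-D)x$ is supported on $I_0\cup I_2$ form a space of dimension $2k$. On it define
$$p_a(x)=\big((x_i,(Dx)_i)\big)_{i\in I_a}\in(\mathbb K^2)^k,\qquad a=0,2.$$
Both maps are bijective, because $X[I_0,I_2]$ and $X[I_2,I_0]$ are invertible. Put $g=p_2p_0^{-1}$, and define $g'$ in the same way from $D'$. Let $\Theta(z)=\bigoplus_{i\in I_0}\langle(1,z_i)\rangle$. Wherever $R\neq0$,
\begin{equation}\label{graph}
g\,\Theta(z)=\Big\{\big((x_i,z_ix_i-\eta_i)\big)_{i\in I_2}\ :\ (x_i)_{i\in I_2}=X[I_2]\eta\Big\},
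\end{equation}
and likewise for $g'$ and $X'$.

Let $\Lambda$ act by scalars on the summands $\mathbb K^2$. By \eqref{sim}, the map $\psi=g'^{-1}\Lambda g$ preserves $\Theta(z)$ at the generic point of $\Gamma_0=0$. So its $2\times2$ components satisfy $\psi_{ij}(1,z_j)\in\langle(1,z_i)\rangle$. Since $\Gamma_0$ is irreducible and involves $k\geq3$ variables, any two of these remain algebraically independent over $\mathbb K$ on $\Gamma_0=0$. Therefore $\psi_{ij}=0$ for $i\neq j$, and each $\psi_{ii}$ is scalar. So $\psi$ preserves $\Theta(z)$ for all $z$, and \eqref{graph} gives $X'[I_2]=\Lambda X[I_2]\Lambda^{-1}$.

\medskip
Comparing diagonal entries, we get $R\,\partial_lS=S\,\partial_lR$ for $l\in I_2$. Since $R$ is irreducible, it divides $S$. This is impossible, because $R$ and $S$ are irreducible and have different zeros.
\end{proof}

\subsection*{Blocks of size one}

The second step of the next proof uses the idea of decomposing a determinantal representation by means of its adjugate; see Kerner and Vinnikov \cite{KV}.

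\begin{lemma}\label{lem:const}
If $S-R$ is constant, then the support of $F$ or of $F^{-1}$ is contained in $\{r,-r\}$ for some $r$.
\end{lemma}
\begin{proof}
For $t,x\in\Kb^n$ put
$$M(t)=\diag(t)D+D^{\top}\diag(t),\qquad G(x)=\diag(x)D+\diag(Dx),$$
so that $M(t)x=G(x)^{\top}t$. Substituting $z_i=(Dx)_i/x_i$ in $S-R=2\det D$ gives $\det G(x)=2\det D\cdot\prod_ix_i$. Hence
\begin{equation}\label{corank}
\dim\ker G(x)^{\top}\leq|\{i:x_i=0\}|.
\end{equation}
The polynomial $\Delta=\det M(t)$ is non-zero. Indeed $M(1,\dots,1)$ represents the form $Tr_{q^n/q}(xF(y)+yF(x))$, which is non-degenerate by planarity.

Call $x\neq0$ \emph{isotropic} if $x_i(Dx)_i=0$ for all $i$, that is, if $x^{\top}M(t)x=0$ for all $t$. Let
$$\Sigma=\{(t,x):x\text{ is isotropic and }M(t)x=0\}.$$
We claim that $\dim\Sigma\geq n-1$. In Steps 1 and 2 we assume the contrary. Then the points $t$ for which $\ker M(t)$ contains an isotropic vector form a set of codimension at least $3$.

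\medskip
{\bf Step 1.}\quad Let $Y\subseteq\{\Delta=0\}$ be irreducible, of codimension $j\leq2$ in $\Kb^n$. Let $t$ be a general point of $Y$ and $U=\ker M(t)$. Differentiating $M(t)x=0$ along $Y$ shows that the quadratic form $M(\delta)$ vanishes on $U$ whenever $\delta$ is tangent to $Y$. So the forms $M(\delta)|_U$, $\delta\in\Kb^n$, make up a space of dimension at most $j$. They have no non-trivial common zero, whence $\dim U\leq j$.

The term of degree $\dim U$ in the expansion of $\Delta$ at $t$ is a non-zero multiple of $\det(M(\delta)|_U)$, and there are no lower terms. If $\dim U=1$, then $\Delta$ is smooth at $t$. If $\dim U=2$, the forms constitute a pencil of binary quadrics without base point, so this term is a product of two independent linear forms. Consequently $\Delta$ is square-free. Moreover, if $\Delta=PP'$, then at a general point of each component of $P=P'=0$ the two hypersurfaces are transversal and $\adj M=0$. The complete intersection $P=P'=0$ is therefore reduced, and the entries of $\adj M$ lie in the ideal $(P,P')$.

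\medskip
{\bf Step 2.}\quad Let $P$ be an irreducible factor of $\Delta$. The pairs $(t,x)$, with $t$ general on $P=0$ and $x\in\ker M(t)$, form an irreducible variety of dimension $n$. Let $T_P$ be the support of a general such $x$. By \eqref{corank}, $T_P\neq\Z_n$ and these $x$ are dense in the coordinate subspace with support $T_P$. The translates of $T_P$ arise in the same way from the $\Phi$-conjugates of $P$. So $\Delta=PP'$ with $P'$ non-constant, and the supports attached to the factors of $\Delta$ cover $\Z_n$.

By Step 1, $\adj M=P'C+PC'$ with symmetric homogeneous matrices $C,C'$. From $P'MC+PMC'=PP'\cdot1$ we get
$$MC=P\Lambda,\qquad MC'=P'(1-\Lambda)$$
for a constant matrix $\Lambda$. A kernel vector $x$ at a general point of a component of $\Delta=0$ satisfies $x^{\top}\Lambda=x^{\top}$ if that component is $P=0$, and $x^{\top}\Lambda=0$ otherwise. Hence $\Lambda$ is diagonal with entries $0$ and $1$, and both occur. Since $\Lambda M=MCM/P$ is symmetric, $\Lambda$ commutes with every $M(t)$. This gives $\rho(T_P)=0$, a contradiction. The claim follows.

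\medskip
{\bf Step 3.}\quad Partition $\Sigma$ according to the supports $T$ of $x$ and $T'$ of $Dx$. These are non-empty and disjoint. Take a part of dimension at least $n-1$, and put
$$r_1=\rk D[T'^c,T],\qquad r_2=\rk D[T,T'^c],\qquad \epsilon=|T|-|T'|.$$
The vector $x$ lies in a space of dimension $|T|-r_1$. The row space of $G(x)$ is spanned by the rows of $D$ indexed by $T$ and the unit vectors indexed by $T'$, so it has dimension $|T'|+r_2$. Hence $r_1+r_2\leq\epsilon+1$. Also $r_1,r_2\geq\epsilon$, since $D$ is invertible. So $\epsilon\in\{-1,0,1\}$.

If $\epsilon=-1$, then $r_1=r_2=0$. This says that $T+E'\subseteq T'$, where $E'=E\cup(-E)$. Let $H$ be the stabilizer of $T+E'$. Kneser's theorem \cite{Kn} states that $|T+E'|\geq|T+H|+|E'+H|-|H|$, so $|E'+H|\leq|H|+1$. If $E'$ lay in one coset of $H$, that coset would be $H$, as $n$ is odd; then $T\subseteq T+E'\subseteq T'$, which is false. So $H$ is trivial and $|E'|=2$, as required.

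If $\epsilon=1$, then $r_1=r_2=1$, which is equivalent to the vanishing of $D^{-1}[T^c,T']$ and $D^{-1}[T',T^c]$. The previous paragraph applies to $F^{-1}$.

If $\epsilon=0$, we may assume by transposition that $r_2=0$. Then $T+e=T'$ for all $e\in E$, so $E$ lies in one coset $e+H$ of the stabilizer $H$ of $T$. The columns of $D$ indexed by $T$ are supported on $T-e$, whence $r_1=|(T-e)\setminus(T+e)|$. This is a multiple of $|H|$. It is non-zero, because $2e\in H$ would imply $e\in H$ and $T=T'$. As $r_1\leq1$, we conclude that $|H|=|E|=1$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:planar}}

Let $P_F$ be planar and $F$ not scalar. Replacing $\F_q$ by the largest field over which $F$ is linear, we may assume that $F$ is strictly $\F_q$-linear. By Proposition \ref{prop:k1}, the polynomial $\Pi$ is either a constant or a multiple of $\prod_i(z_i-\alpha^{q^i})$ with $\alpha\in K$.

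If $\Pi$ is constant, then $c=1$ and Lemma \ref{lem:const} applies. If $\alpha=0$, the substitution $z_i\mapsto1/z_i$ shows that the lemma applies to $F^{-1}$. In both cases $F$ or $F^{-1}$ is a monomial or a multiple of some $A_{a,r}$.

Let $\alpha\neq0$. The pencil of $R$ and $S$ is preserved by $z\mapsto-z$, so it is spanned by $\Pi(z)$ and $\Pi(-z)$. As $R$ is irreducible,
$$R=\gamma_1\prod_i(z_i-\alpha^{q^i})+\gamma_2\prod_i(z_i+\alpha^{q^i}),\qquad\gamma_1\gamma_2\neq0.$$
Then $R(-\alpha)\neq0$, and by \eqref{cayley} the only non-zero principal minor of $W$ of positive order is $\det W$. So the digraph of $W$ is a single $n$-cycle, and $(F-\alpha)\circ(F+\alpha)^{-1}$ is a monomial. Writing $F(x)+\alpha x=2\alpha u$, we get $F(x)-\alpha x=2\alpha bu^{q^r}$ for some $b$ and $r$. That is, $F=\alpha B_{b,r}$. The norm conditions express the bijectivity of $A_{a,r}$ and of $u\mapsto u\pm bu^{q^r}$.

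Conversely, let $\sigma=q^r$ and $\bar\sigma=q^{n-r}$, and put $H_a(z)=z-az^{\bar\sigma}$. Then
\begin{equation}\label{values}
P_{A_{a,r}}(u)=H_a(u^{1+\sigma}),\qquad P_{B_{b,-r}}(u-bu^{\bar\sigma})=H_{b^2}(u^2).
\end{equation}
Under the norm conditions $H_a$ and $H_{b^2}$ are additive bijections. Since $n$ is odd, $\gcd(1+\sigma,q^n-1)=2$, so $u^{1+\sigma}$ is planar, as is $u^2$. Scalar multiplication and inversion of $F$ preserve planarity. \qed

\section{Dempwolff's presemifields}

Two spread sets $\mathcal C,\mathcal C'$ of $2\times2$ matrices over $K$ define isotopic presemifields if $\mathcal C'=P\mathcal C^\tau Q$ with $P,Q\in GL(2,K)$ and $\tau\in{\rm Aut}(K)$. The converse holds when $K$ is the left nucleus (see \cite[\S3]{LMPT1}). Taking monomial matrices $P,Q$ in \eqref{spread}, we see that the following operations preserve the isotopy class of $\bS(F_1,F_2)$:
\begin{itemize}
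\item[(E1)] replacing one of the maps $F_i(x)$ by $\lambda F_i(\lambda x)$, with $\lambda\in K^*$;
\item[(E2)] multiplying $F_1$ and $F_2$ by the same non-zero scalar;
\item[(E3)] interchanging $F_1$ and $F_2$, or inverting both.
\end{itemize}
Inverting $F_1$ alone gives the transpose. By (E1) with $\lambda\in\F_q^*$, the choice of $\xi$ does not matter.

We keep the notation of \eqref{values}. Operation (E1) acts by
\begin{equation}\label{scale}
\begin{aligned}
A_{a,r}&\mapsto \kappa A_{a\kappa^{\bar\sigma-1},r},&\qquad\kappa&=\lambda^{1+\sigma},\\
B_{b,-r}&\mapsto \kappa B_{b\lambda^{\bar\sigma-1},-r},&\kappa&=\lambda^2.
\end{aligned}
\end{equation}
In both cases $\kappa$ can be any non-zero square, and the map $H(z)$ in \eqref{values} is replaced by $H(\kappa z)$. We also have
\begin{equation}\label{flip}
A_{a,r}=-aA_{1/a,-r},\qquad B_{b,-r}=-B_{b^{-\sigma},r},\qquad B_{b,r}^{-1}=B_{-b,r}.
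\end{equation}

\subsection*{Proof of Theorem \ref{thm:main} $(i)$}

Let $\square$ be the set of non-zero squares of $K$. The polynomials $P_F$ and $P_{F^{-1}}$ take the same values. By Theorem \ref{thm:planar} and \eqref{values}, $P_{F_i}(K^*)=h_i(\square)$ for an $\F_q$-linear bijection $h_i$. If $F_i$ is a monomial, $h_i$ is scalar. Otherwise
$$h_i(z)=\gamma_i\big(z-a_iz^{q^{-r_i}}\big),$$
and $F_i$ is $\gamma_iA_{a_i,r_i}$, its inverse, or $\gamma_iB_{b_i,-r_i}$ with $b_i^2=a_i$.

Since $n$ is odd, $\xi$ is a non-square of $K$. So \eqref{cond} says that the additive bijection $h_2^{-1}h_1$ preserves $\square$. By Carlitz's theorem \cite{Ca}, a permutation of $K$ which fixes $0$ and $1$ and preserves the quadratic character of all differences is a field automorphism. Hence
\begin{equation}\label{carlitz}
h_1(z)=h_2(\kappa z^{q^j})\qquad\text{for some }\kappa\in\square\text{ and some }j.
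\end{equation}
If one $F_i$ is a monomial, then so is the other, and $\bS(F_1,F_2)$ is isotopic to a field or to a Generalized Dickson semifield.

Otherwise, comparing exponents gives $r_1\equiv\pm r_2\pmod n$. By \eqref{flip} we may choose the descriptions of $F_1,F_2$ so that $r_1=r_2=r$. Then \eqref{carlitz} forces $j\equiv0$, and by \eqref{scale} we may assume $h_1=h_2=\gamma H_a$. Operation (E1) changes $(\gamma A_{a,r})^{-1}$ into $\gamma A_{a,r}^{-1}$, so by (E2) we may take $\gamma=1$. Now
$$F_1,F_2\in\{A_{a,r}^{\pm1}\}\cup\{B_{b,-r}:b^2=a\}.$$
We work over $\F_{q^e}$, where $e=\gcd(r,n)$, and use (E3) and \eqref{flip}. Two maps from the first set give $\cD_A$ or $\cD_A^t$. One map from each set gives $\cD_{AB}$. Two maps from the second set give a member of $\cD_B$ or its transpose, and these are isotopic to Generalized Twisted Fields \cite[Theorem 1.1 and \S3]{LMPT1}. \qed

\subsection*{Proof of Theorem \ref{thm:main} $(ii)$}

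By \cite[Theorem 4.3]{De}, the members of $\cD_A$, $\cD_A^t$ and $\cD_{AB}$ have left nucleus of order $q^n$ and center of order $q$. Their middle and right nuclei have orders $(q,q^2)$, $(q^2,q)$ and $(q,q)$, respectively. This separates the three families.

\medskip
{\bf Sufficiency.}\quad Applying $\tau\in{\rm Aut}(K)$ to the spread set replaces the parameter by its image under $\tau$. Using \eqref{scale} on both maps with the same $\kappa$, and then (E2), we can multiply the parameter by any element of norm $1$, by Hilbert's Theorem 90. By \eqref{flip}, $\cD_A(a,r)$ is isotopic to $\cD_A(1/a,-r)$. Finally, \eqref{flip}, followed by \eqref{scale} on the first map with $\kappa=b^{-2}$ and by (E2), shows that $\cD_{AB}(b,r)$ is isotopic to $\cD_{AB}(b^{-\sigma},-r)$.

\medskip
{\bf Necessity.}\quad Let $\mathcal C,\mathcal C'$ be the spread sets of two isotopic members of $\cD_A$, or of $\cD_{AB}$. Each is the direct sum of its diagonal and antidiagonal parts, which are orthogonal for the polar form of the determinant. An isotopism carries the decomposition of $\mathcal C'$ to an orthogonal decomposition of $\mathcal C$. Let $\pi$ be the projection onto the image of the diagonal part of $\mathcal C'$. It is $\F_q$-linear, self-adjoint and of rank $n$.

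Parametrize the two parts of $\mathcal C$ as in \eqref{values}. Up to a factor in $\F_q^*$, the polar form is $H(uv^\sigma+u^\sigma v)$ on a part of type $A$ and $H(uv)$ on a part of type $B$, with the same bijection $H$. Up to such factors, each component $f$ of $\pi$ and its transposed component $g$ satisfy
$$f(u)v^\sigma+f(u)^\sigma v=ug(v)^\sigma+u^\sigma g(v)$$
if both act between parts of type $A$, and
$$f(u)v=ug(v)^\sigma+u^\sigma g(v)$$
if $f$ maps a part of type $A$ to one of type $B$.

Compare the coefficients of $u$ and $u^\sigma$. In the first equation, both $g(v)$ and $g(v)^\sigma$ must be combinations of $v$ and $v^\sigma$, so $g(v)=\lambda v$. Then $f(u)=\lambda^\sigma u$ and $\lambda^{\sigma^2}=\lambda$, whence $\lambda\in\F_q$. In the second equation, both $g(v)$ and $g(v)^\sigma$ must be multiples of $v$, so $f=g=0$.

For $\cD_{AB}$ it follows that $\pi$ is the projection onto the diagonal or the antidiagonal part of $\mathcal C$. For $\cD_A$ it follows that $\pi$ acts on $(x,y)$ as a rank one matrix over $\F_q$. Right multiplication by
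$$\begin{pmatrix}s&\xi t\\ t&s\end{pmatrix},\qquad(s,t)\in\F_q^2\setminus\{(0,0)\},$$
preserves the spread set of $\cD_A$ and permutes the possible images of $\pi$ transitively. So in both cases we may assume $\mathcal C'=P\mathcal C^\tau Q$ with $P,Q$ monomial.

The map $A_{a,r}$ has no term in $x$. Summing a geometric series shows that $A_{a,r}^{-1}$ and $B_{b,r}^{\pm1}$ do have one; for $B_{b,r}$ its coefficient is $(1+N(b))/(1-N(b))$. This excludes an interchange of the rows in \eqref{spread}. For $\cD_{AB}$ it also excludes an interchange of the columns, while for $\cD_A$ such an interchange is undone by the matrix above with $s=0$. So we may take $P,Q$ diagonal, and then
$$F_i'(x)=\mu_iF_i^\tau(\lambda_ix),\qquad\lambda_i,\mu_i\in K^*,$$
where $\tau$ acts on the coefficients. The equation for $i=1$ gives $r'\equiv\pm r$. By the sufficiency part we may reduce to $r'=r$ and $\tau=1$.

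For $\cD_A$ we then get $a'=a\lambda_1^{\bar\sigma-\sigma}$, so $N(a')=N(a)$. For $\cD_{AB}$ the equation for $i=2$ gives $\lambda,\mu\in K^*$ and an $\F_q$-linear map $u\mapsto u'$ with
$$\lambda(u-bu^{\bar\sigma})=u'-b'u'^{\bar\sigma},\qquad \mu(u+bu^{\bar\sigma})=u'+b'u'^{\bar\sigma}.$$
Adding these shows that $u'$ is a combination of $u$ and $u^{\bar\sigma}$, so $u'^{\bar\sigma}$ has no term in $u$. Subtracting them then gives $\mu=\lambda$. Hence $u'=\lambda u$ and $b'=b\lambda^{1-\bar\sigma}$, so $N(b')=N(b)$. \qed

\subsection*{Proof of Corollary \ref{cor:count}}

The families in Theorem \ref{thm:main} $(i)$ with $e>1$ have center of order $q^e$. So by \cite[Theorem 1.1]{LMPT1}, the new classes with center of order $q$ are exactly those of $\cD_A$, $\cD_A^t$ and $\cD_{AB}$. There are $\varphi(n)/2$ pairs $\{r,-r\}$. For each of them, Theorem \ref{thm:main} $(ii)$ gives $\omega-2$, $\omega-2$ and $\omega-3$ classes in the three families. \qed

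\subsection{Final Remark}

Our results cover the whole range of Dempwolff's construction. They do not cover spread sets of shape \eqref{spread} for which $n$ is even or the first condition in \eqref{cond} fails. The oddness of $n$ enters, among other places, through the inequalities $d\geq3$ and $k\geq3$ in the proof of Proposition \ref{prop:k1}.

\begin{thebibliography}{99}

\bibitem{Ba} S. Ball: The number of directions determined by a function over a finite field, {\em J. Combin. Theory Ser. A} {\bf 104} (2003), 341--350.

\bibitem{BB} D. Bartoli, M. Bonini: Planar polynomials arising from linearized polynomials, arXiv:1903.02112.

\bibitem{BBBSS} A. Blokhuis, S. Ball, A.E. Brouwer, L. Storme, T. Sz\H onyi: On the number of slopes of the graph of a function defined on a finite field, {\em J. Combin. Theory Ser. A} {\bf 86} (1999), 187--196.

\bibitem{Ca} L. Carlitz: A theorem on permutations in a finite field, {\em Proc. Amer. Math. Soc.} {\bf 11} (1960), 456--459.

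\bibitem{De} U. Dempwolff: More translation planes and semifields from Dembowski--Ostrom polynomials, {\em Des. Codes Cryptogr.} {\bf 68} (2013), 81--103.

\bibitem{DM} U. Dempwolff, P. M\"uller: Translation planes of odd order via Dembowski--Ostrom polynomials, {\em Osaka J. Math.} {\bf 49} (2012), 771--794.

\bibitem{Ha} Y.O. Hamidoune: On the connectivity of Cayley digraphs, {\em European J. Combin.} {\bf 5} (1984), 309--312.

\bibitem{HL} D.J. Hartfiel, R. Loewy: A determinantal version of the Frobenius--K\"onig theorem, {\em Linear Multilinear Algebra} {\bf 16} (1984), 155--165.

\bibitem{KV} D. Kerner, V. Vinnikov: Determinantal representations of singular hypersurfaces in $\mathbb P^n$, {\em Adv. Math.} {\bf 231} (2012), 1619--1654.

\bibitem{Kn} M. Kneser: Absch\"atzung der asymptotischen Dichte von Summenmengen, {\em Math. Z.} {\bf 58} (1953), 459--484.

\bibitem{Ko} L. K\"olsch: A unifying construction of semifields of order $p^{2m}$, arXiv:2405.09068.

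\bibitem{KO} G. Kyureghyan, F. \"Ozbudak: Planarity of products of two linearized polynomials, {\em Finite Fields Appl.} {\bf 18} (2012), 1076--1088.

\bibitem{LMPT1} M. Lavrauw, G. Marino, O. Polverino, R. Trombetti: Solution to an isotopism question concerning rank 2 semifields, {\em J. Combin. Des.} {\bf 23} (2015), 60--77.

\bibitem{LMPT2} M. Lavrauw, G. Marino, O. Polverino, R. Trombetti: The isotopism problem of a class of 6-dimensional rank 2 semifields and its solution, arXiv:1403.7026.

\bibitem{Lo} R. Loewy: Principal minors and diagonal similarity of matrices, {\em Linear Algebra Appl.} {\bf 78} (1986), 23--64.

\bibitem{Mu} K. Murota: {\em Matrices and Matroids for Systems Analysis}, Springer, 2000.

\bibitem{Pe} V. Pepe: On subspaces defining linear sets of maximum rank, arXiv:2403.01551.

\bibitem{Re} L. R\'edei: {\em Lacunary Polynomials over Finite Fields}, North-Holland, 1973.

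\end{thebibliography}

\end{document}
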